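\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{The Erd\H os--Moser covering problem\\ and disjointly representable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bollob\'as and Scott determined the least number of edges in an $n$-vertex $r$-graph in which every $k$-set is covered, for fixed $k,r$ and sufficiently large $n$. We prove their theorem, including the description of the extremal hypergraphs, for all $n>k+100r^3$. We prove their formula for all $n$ when $r=3$, when $k=r$, and whenever the relevant Steiner system exists. The proofs go through the Frankl--Pach problem on $r$-graphs without $s+1$ disjointly representable edges. We improve the 1984 upper bound of Frankl and Pach, and show that their Tur\'an-type lower bound is exact for $r=3$ and for $s\ge100r^3$.
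\end{abstract}

\section{Introduction}

\subsection*{Previous results}

A vertex set $X$ of an $r$-graph $\mathcal H$ is \emph{covered} if there is $u\notin X$ such that $A\cup\{u\}\in\mathcal H$ for every $(r-1)$-set $A\subseteq X$. Let $f(n,k,r)$ be the least number of edges in an $r$-graph on $[n]$ in which every $k$-set is covered. We assume $r\ge2$, $k\ge r-1$ and $n\ge k+2$ (the case $n=k+1$ is trivial), and put
\[
s=n-k-1,\qquad m=r+s.
\]
A \emph{covering} on an $m$-set $W$ is a family of $r$-subsets of $W$ such that every $(r-1)$-subset of $W$ lies in a member. Let $D(m,r)$ be the least size of a covering. Then $D(m,r)\ge\frac1r\binom m{r-1}=\frac1{s+1}\binom mr$, with equality exactly when a Steiner system $S(r-1,r,m)$ exists.

Let $\mathcal G(n,k,r)$ consist of the $r$-graphs formed by a minimum covering on an $m$-set $W\subseteq[n]$ together with all $r$-sets not contained in $W$. In these $r$-graphs every $k$-set is covered, and the number of edges is
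\[
g(n,k,r)=\binom nr-\binom mr+D(m,r).
\]
Erd\H os and Moser \cite{EM} proved that $f(n,k,2)=g(n,k,2)$ for all $n$ and $k$. Bollob\'as and Scott \cite{BS} proved that for $n>n_0(k,r)$ we have $f(n,k,r)=g(n,k,r)$, and that $\mathcal G(n,k,r)$ is then the set of extremal $r$-graphs. Their proof treats $k$ as a constant and gives no explicit $n_0$.

Sets $E_1,\dots,E_t$ are \emph{disjointly representable} if there are \emph{representatives} $x_1,\dots,x_t$ with $x_i\in E_j$ exactly when $i=j$. Call a family \emph{$s$-narrow} if it has no $s+1$ disjointly representable members. Let $M(r,s)$ be the largest size of an $s$-narrow $r$-graph, on any number of vertices. An $r$-graph on $m=r+s$ vertices is $s$-narrow exactly when its complement is a covering. Frankl and Pach \cite{FP} proved
\begin{equation}\label{FP}
\binom mr-D(m,r)\le M(r,s)\le\binom mr .
\end{equation}
The lower bound is the Tur\'an number $\mathrm{ex}(m,K^s_{s+1})$. They showed that it is exact for $r=2$ and for $s=2$, and conjectured that it is always exact. Qian and Ge \cite{QG} record these as the best known results on $M(r,s)$, and I know of no later improvement of them or of \cite{BS}.

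\subsection*{New results}

\begin{theorem}\label{thmEM}
Let $r\ge2$, $k\ge r-1$, $n\ge k+2$ and $m=n-k+r-1$.
\begin{enumerate}
\item[(a)] If $n>k+100r^3$, then $f(n,k,r)=g(n,k,r)$, and the extremal $r$-graphs are exactly the members of $\mathcal G(n,k,r)$.
\item[(b)] We always have $f(n,k,r)\ge\binom nr-\binom mr+\frac1r\binom m{r-1}$. In particular, $f(n,k,r)=g(n,k,r)$ whenever an $S(r-1,r,m)$ exists.
\item[(c)] $f(n,k,3)=g(n,k,3)$ for all $n$ and $k$.
\item[(d)] $f(n,r,r)=g(n,r,r)$ for all $n$ and $r$.
\end{enumerate}
\end{theorem}

Thus $k$ may be as large as $n-O_r(1)$. Theorem \ref{thmEM} follows from the next result.

\begin{theorem}\label{thmFP}
Let $r,s\ge1$ and $m=r+s$, and let $G$ be an $s$-narrow $r$-graph.
\begin{enumerate}
\item[(a)] If $r\ge2$ and $s\ge100r^3$, then $|G|\le\binom mr-D(m,r)$. If equality holds, then $G$ has at most $m$ non-isolated vertices.
\item[(b)] We always have
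$\displaystyle |G|\le\Bigl(1-\max\Bigl\{\frac1{s+1},\frac r{(r+1)s}\Bigr\}\Bigr)\binom mr$.
\item[(c)] If $r=3$, then $|G|\le\binom m3-D(m,3)$.
\item[(d)] If $G$ has $m+1$ vertices, then $|G|\le\binom mr-D(m,r)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Deduction of Theorem \ref{thmEM}]
Let $G=\binom{[n]}r\setminus\mathcal H$. A $k$-set $X$ is uncovered exactly when each of the $s+1$ vertices $u\notin X$ has an edge $E_u\in G$ with $E_u\setminus X=\{u\}$. So all $k$-sets are covered if and only if $G$ is $s$-narrow. Each part of Theorem \ref{thmEM} now follows from the same part of Theorem \ref{thmFP}. In the equality case of (a), $G$ lies inside an $m$-subset of $[n]$, and its complement there is a minimum covering.
\end{proof}

Part (b) of Theorem \ref{thmFP} recovers both known exact values, $M(2,s)=\lfloor s(s+2)/2\rfloor$ and $M(r,2)=\lfloor(r+2)^2/4\rfloor$. Its second term extends de Caen's bound \cite{dC} from $\mathrm{ex}(m,K^s_{s+1})$ to $M(r,s)$. Pikhurko \cite{Pik} proved, in complementary form, that $D(m,r)\le\frac{6.239}{s+1}\binom mr$. So part (b) determines $\binom mr-M(r,s)$ up to an absolute constant factor for all $r$ and $s$. We do not settle the exact value in general for $r\ge4$ and $3\le s<100r^3$.

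\medskip\noindent\emph{Borrowed ideas.}
Section \ref{secw} refines Katona's random-order proof \cite{Kat} of Bollob\'as's set-pair inequality \cite{Bol}, which underlies the upper bound in \eqref{FP}. The new point is to give weight to ties. Lemma \ref{repair} develops an idea from \cite{BS}: delete redundant members of a covering, then cover the exposed sets two at a time.

\medskip\noindent\emph{Notation.}
From now on $G$ is an $s$-narrow $r$-graph on $V$. Adding isolated vertices if necessary, we assume $|V|\ge m+1$. We write $X+u$ and $X-u$ for adding and removing a vertex. For $X\subseteq V$ put
\[
N(X)=\{u\notin X:\ F\setminus X=\{u\}\text{ for some }F\in G\}.
\]
Narrowness gives $|N(X)|\le s$ for every $X$. An edge $E$ is \emph{full} if $|N(E)|=s$.

\section{A weighted set-pair inequality}\label{secw}

Let $|X|\le r+1$. Take an inclusion-minimal subset of $V\setminus X$ meeting every edge not contained in $X$. By minimality its elements are representatives of disjointly representable edges, so it has at most $s$ elements. Extend it to an $s$-set $B(X)\subseteq V\setminus X$. Then $N(X)\subseteq B(X)$. For $E\in G$, the set $B(E)$ meets every edge except $E$.

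Order $V$ uniformly at random. An edge is \emph{completed} at its last vertex, and the \emph{first} edges are those completed earliest. A first edge $E$ is a \emph{claimant} if some vertex $u_E\notin E$ lies in every other first edge. In particular, a unique first edge is a claimant. Divide one unit equally among the claimants, if there are any. Define $w(E)$ by writing the expected share of $E$ as $(1+w(E)/s)/\binom mr$. Then
\begin{equation}\label{LYM}
\sum_{E\in G}\Bigl(1+\frac{w(E)}s\Bigr)\le\binom mr .
\end{equation}
Put $\varphi(c)=c/(r+1-c)$ and $\kappa=s/(m+1)$.

\begin{lemma}\label{weights}
Let $E\in G$.
\begin{enumerate}
\item[(i)] $w(E)\ge\max\{1,\ s\varphi(r/s)\}$.
\item[(ii)] If $E$ is not full, then $w(E)\ge r\kappa$.
\item[(iii)] If $E$ is full, then $w(E)\ge1-\kappa+\kappa\sum_{u\in N(E)}\varphi(|J_u|)$, where $J_u=\{x\in E:E-x+u\notin G\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
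Write $B=B(E)$. With probability $1/\binom mr$, all of $E$ precedes all of $B$, and then $E$ is the unique first edge. For $x\in E$ and $u\in B$, let $\Omega(x,u)$ be the event that all of $E-x+u$ precedes $x$ and $x$ precedes all of $B-u$. These events are disjoint from each other and from the previous event. Each has probability
\[
\frac{r!\,(s-1)!}{m!}=\frac1{s\binom mr}.
\]

(i) For $u\in B$, let $C_u\subseteq E$ be the intersection of all edges disjoint from $B-u$. We claim that $\bigcup_uC_u=E$. If $x\in E$ lies in no $C_u$, then for each $u\in B$ there is an edge $F_u$ disjoint from $B-u+x$. Since $F_u\ne E$, it contains $u$. Then $E$ and the $F_u$ are disjointly represented by $B+x$, a contradiction.

Suppose that $x\in C_u$ and $\Omega(x,u)$ occurs. Every edge completed no later than $x$ is disjoint from $B-u$. It therefore contains $C_u$, and in particular $x$. Unless it is $E$, it also contains $u$. So $E$ is a first edge and a claimant.

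Any other claimant $F$ has $u_F\in E\setminus F\subseteq E\setminus C_u$. Distinct claimants $F,F'$ have $u_F\ne u_{F'}$, since $u_F\in F'$. Hence there are at most $r+1-|C_u|$ claimants. Summing over $u\in B$ and $x\in C_u$ gives
\[
w(E)\ge\sum_{u\in B}\varphi(|C_u|),\qquad\text{where}\quad\sum_{u\in B}|C_u|\ge r .
\]
The first sum is at least $1$, because $\varphi(c)\ge c/r$ for integers $0\le c\le r$. It is at least $s\varphi(r/s)$, because $\varphi$ is increasing and convex.

(ii) Choose $u\in B\setminus N(E)$. Then $E$ is the only edge inside $E+u$. So $B'=B(E+u)$ is an $s$-set different from $B$ that meets every edge except $E$. If $E$ precedes $B$ or precedes $B'$, then $E$ is the unique first edge. This has probability at least
\[
\frac2{\binom mr}-\frac1{\binom{m+1}r}=\Bigl(1+\frac r{m+1}\Bigr)\Big/\binom mr .
\]

(iii) Here $B=N(E)$. Fix $u\in B$. Since $B-u\subseteq N(E+u)$, we have $B(E+u)=B-u+y$ for some $y\notin E\cup B$. Given $\Omega(x,u)$, the vertex $y$ follows $x$ with probability $\kappa$.

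If $y$ follows $x$ and $x\in J_u$, then the first edges are exactly the $r+1-|J_u|$ edges inside $E+u$, and $E$ is a claimant. If $y$ precedes $x$ and $x\in C_u$, we use the estimate from (i). Thus
\[
w(E)\ge\kappa\sum_u\varphi(|J_u|)+(1-\kappa)\sum_u\varphi(|C_u|),
\]
and the last sum is at least $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmFP}(b)]
Combine \eqref{LYM} with Lemma \ref{weights}(i), noting that $(1+1/s)^{-1}=1-\frac1{s+1}$ and $(1+\varphi(r/s))^{-1}=1-\frac r{(r+1)s}$.
\end{proof}

\section{Triple systems, and one extra vertex}

\begin{proof}[Proof of Theorem \ref{thmFP}(c)]
Fort and Hedlund \cite{FH} proved that $D(m,3)=\lceil\frac m3\lceil\frac{m-1}2\rceil\rceil$ for all $m\ge3$. If $s$ is even, this equals $\lceil\frac1{s+1}\binom m3\rceil$, and part (b) suffices. If $s=1$, then $|G|\le1=\binom43-D(4,3)$. So let $s\ge3$ be odd. Then $D(m,3)=\lceil m^2/6\rceil$ and $\kappa=s/(s+4)$. Put $\tau=\min\{\kappa,3\kappa-1\}>0$.

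For a vertex $v$, let $L_v=\{ab:\{v,a,b\}\in G\}$ be its link graph. Its degrees $\deg_v$ are at most $s$. For an edge $E=\{v,a,b\}$ that is not full, put $p_v(ab)=3\kappa-1$. If $E$ is full, put
\[
p_v(ab)=\kappa\Bigl(\frac{s-\deg_va}2+\frac{s-\deg_vb}2+\bigl|\{u\in N(E):au,bu\notin L_v\}\bigr|\Bigr).
\]
We claim that
\begin{equation}\label{split}
w(E)-1\ge\frac13\sum_{v\in E}p_v(E-v).
\end{equation}
If $E$ is not full, this is Lemma \ref{weights}(ii). Let $E$ be full. For $u\in N(E)$ we have $|J_u|\le2$, and checking the sizes $0,1,2$ gives
\[
\varphi(|J_u|)=\frac13\sum_{v\in E}\frac{|J_u\setminus\{v\}|^2}2 .
\]
Exactly $s+1-\deg_va$ vertices $u\in N(E)$ have $au\notin L_v$, that is, $b\in J_u$. The same holds with $a,b$ exchanged. Hence $\sum_u|J_u\setminus\{v\}|^2/2=1+p_v(ab)/\kappa$, and \eqref{split} follows from Lemma \ref{weights}(iii).

Now fix $v$. Call an ordered pair $(a,b)$ with $ab\in L_v$ \emph{special} if $\deg_vb<s$, or if $a$ and $b$ both have degree $s$ and have the same closed neighbourhood in $L_v$. From the definition of $p_v$, we see that $p_v(ab)$ is at least $\tau/2$ times the number of special pairs among $(a,b)$ and $(b,a)$.

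Every vertex $a$ of degree $s$ begins a special pair. Otherwise each neighbour $b$ of $a$ has degree $s$ and has a neighbour outside the closed neighbourhood of $a$. It has only one such neighbour, as $|N(\{v,a,b\})|\le s$. So the $s$ neighbours of $a$ induce an $(s-2)$-regular graph, which is impossible for odd $s$.

Let $q$ be the number of special pairs. There are at most $q$ vertices of degree $s$, and the degrees of the other vertices sum to at most $q$. Hence $2|L_v|\le(s+1)q$, and
\[
\sum_{ab\in L_v}p_v(ab)\ge\frac{\tau q}2\ge\frac{\tau|L_v|}{s+1}.
\]
Summing over $v$ and using \eqref{split} and \eqref{LYM}, we get
\[
|G|\Bigl(1+\frac1s+\frac\tau{s(s+1)}\Bigr)\le\binom m3 .
\]
For $s=3$ this gives $|G|<15$, so $|G|\le14=\binom63-D(6,3)$. For $s\ge5$ we have $\tau=\kappa$, and the inequality rearranges to
\[
\binom m3-|G|\ge\frac{(s^2+4s+3)(s^2+6s+4)}{6(s^2+4s+2)}>\frac{s^2+6s+5}6=\frac{m^2-4}6 .
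\]
Since $m$ is even, $m^2\equiv0$ or $4\pmod 6$. So the integer on the left is at least $\lceil m^2/6\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmFP}(d)]
Fix $v\in V$ and let $W=V-v$. Define $\psi:G\to\binom Wr$ by $\psi(E)=E$ if $v\notin E$, and $\psi(E)=W\setminus B(E)$ if $v\in E$. We always have $E\cap W\subseteq\psi(E)$. Moreover,
\begin{equation}\label{own}
v\in E\ \text{ and }\ F\ne E\quad\Longrightarrow\quad F\cap W\not\subseteq\psi(E).
\end{equation}
So $\psi$ is injective, and it suffices to show that $\binom Wr\setminus\psi(G)$ is a covering.

If it is not, there is an $(r-1)$-set $A\subset W$ such that each $u\in W\setminus A$ has an edge $E_u$ with $\psi(E_u)=A+u$. These $s+1$ edges are not disjointly representable, so $u\notin E_u$ for some $u$. Then $E_u=A+v$. By \eqref{own}, every other $E_{u'}$ avoids $v$, and hence equals $A+u'$. Thus $|N(A)|\ge s+1$, a contradiction.
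\end{proof}

\section{Proof of Theorem \ref{thmFP}(a)}

Let $r\ge2$, $s\ge100r^3$ and $D=D(m,r)$, and suppose that
\begin{equation}\label{large}
|G|\ge\binom mr-D .
\end{equation}
We show that all edges lie in one $m$-set. The complement of $G$ in that set is then a covering, which proves the theorem. The plan is to take the densest $m$-set and to show that any edge leaving it yields a covering with fewer than $D$ members.

We use two standard facts. The first is
\begin{equation}\label{Dbound}
D\le\frac1m\binom mr+\frac{r-1}m\binom m{r-1}\le\frac{1.1}s\binom mr .
\end{equation}
To see this, take all $r$-subsets of $\mathbb Z_m$ whose sum is a random $c\in\mathbb Z_m$, a construction credited to Alon in \cite{BS}. Each $(r-1)$-set lies in none of them with probability $(r-1)/m$, and we add one $r$-set for each such set.

The second is edge expansion in the Johnson graph, where two $j$-subsets of an $m$-set are \emph{adjacent} if they share $j-1$ elements.
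\begin{quote}
(J) Let $1\le j<m$, and let $\mathcal X$ contain at most half of the $j$-sets. Then there are at least $m|\mathcal X|/2$ adjacent pairs $(X,X')$ with $X\in\mathcal X$ and $X'\notin\mathcal X$.
\end{quote}
Indeed, the Johnson graph is connected and its least nonzero Laplacian eigenvalue is $m$ \cite[\S9.1]{BCN}. So there are at least $m|\mathcal X|\bigl(1-|\mathcal X|/\binom mj\bigr)$ such pairs.

\subsection{Edges leaving an $m$-set}

Let $W\subseteq V$ be an $m$-set and let $H=\binom Wr\setminus G$. Let $e_1$ and $e_2$ count the edges $F$ with $|F\setminus W|=1$ and $|F\setminus W|\ge2$ respectively. By \eqref{large},
\begin{equation}\label{slack}
|H|-D\le e_1+e_2 .
\end{equation}
For $Z\subseteq W$, let $b(Z)$ be the largest number of disjointly representable members of
\[
\{F\setminus W:\ F\in G,\ F\cap W\subseteq Z\}.
\]
The function $b$ is monotone, and $b(Z)\ge1$ exactly when some edge $F\not\subseteq W$ has $F\cap W\subseteq Z$. For $X\in\binom Wr$ let $d(X)=|W\setminus(X\cup N(X))|$. Finally, put
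\[
\Phi=\sum_{X\in\binom Wr}b(X).
\]

For all $Z\subseteq W$ and $X\in\binom Wr$ we have
\begin{equation}\label{bd}
b(Z)\le d(X)+|Z\setminus X| .
\end{equation}
To prove this, let $Y\subseteq V\setminus W$ be a set of $b(Z)$ representatives as in the definition of $b(Z)$. Let $X'=X\cup Z\cup(V\setminus(W\cup Y))$. Then $N(X')$ contains both $Y$ and $(N(X)\cap W)\setminus Z$. Hence $s\ge b(Z)+s-d(X)-|Z\setminus X|$.

\begin{lemma}\label{count}
Suppose that $r+d(X_0)\le R\le2r$ for some $X_0\in\binom Wr$. Then $b(X)\le R$ for all $X\in\binom Wr$, and
\[
e_1\le r\Phi/s,\qquad e_2\le r^2R\,\Phi/s^2 .
\]
\end{lemma}

\begin{proof}
Let $Z\subseteq W$ have size $r-j$. By \eqref{bd}, $b(Z)+j\le R$. The case $j=0$ is the first assertion.

Let $j\ge1$ and $b=b(Z)$. The sets $F\setminus W$ with $F\cap W=Z$ form a $b$-narrow $j$-graph, which is empty if $b=0$. By Theorem \ref{thmFP}(b), their number is at most
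\[
\frac b{b+1}\binom{b+j}j\le\frac{bR^{j-1}}{j!}.
\]
Each $Z$ lies in $\binom{s+j}j\ge s^j/j!$ members of $\binom Wr$. By monotonicity, $\sum_{|Z|=r-j}b(Z)\le\binom rj j!\,\Phi/s^j$. So at most $\binom rjR^{j-1}\Phi/s^j$ edges have $|F\setminus W|=j$. This gives the bound on $e_1$. Since $rR\le s$, it also gives
\[
e_2\le\frac\Phi R\sum_{j\ge2}\frac{(rR/s)^j}{j!}\le\frac\Phi R\Bigl(\frac{rR}s\Bigr)^2.\qedhere
\]
\end{proof}

\subsection{The densest $m$-set}

Some edge $E$ is full. Otherwise \eqref{LYM} and Lemma \ref{weights}(ii) would give $|G|\le(1-\frac r{m+r+1})\binom mr$, contrary to \eqref{large} and \eqref{Dbound}. Apply Lemma \ref{count} to the $m$-set $E\cup N(E)$ with $X_0=E$ and $R=r$. It shows that at most $(r^2/s+r^4/s^2)\binom mr$ edges leave this set.

\emph{From now on, $W$ is an $m$-set spanning as many edges of $G$ as possible.} Comparing it with $E\cup N(E)$ and using \eqref{Dbound} and \eqref{slack}, we get
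\[
|H|\le\Bigl(\frac{1.1}s+\frac{r^2}s+\frac{r^4}{s^2}\Bigr)\binom mr\le\frac{r(r+0.6)}s\binom mr .
\]
If $X\in G[W]$ and $t\in W\setminus(X\cup N(X))$, then $X+t$ contains exactly one edge of $G$ and $r$ members of $H$. Each member of $H$ lies in $s$ subsets of $W$ of size $r+1$. Hence $\sum_{X\in G[W]}d(X)\le s|H|/r$. The average of $d$ over $G[W]$ is therefore at most
\[
\frac{r+0.6}{1-r(r+0.6)/s}<r+1 .
\]
So Lemma \ref{count} applies to $W$ with $R=2r$:
\begin{equation}\label{basic}
b(X)\le2r\ \text{ for }X\in\tbinom Wr,\qquad e_1\le\frac{r\Phi}s,\qquad e_2\le\frac{2r^3\Phi}{s^2},\qquad e_1+e_2\le\frac{1.01\,r\Phi}s .
\end{equation}
If $\Phi=0$ we are done. Assume that $\Phi>0$.

Define
\[
\mathcal Z=\{A\in\tbinom W{r-1}:b(A)\ge1\},\qquad\mathcal U=\{X\in\tbinom Wr:b(X)\ge1\}.
\]
Then $|\mathcal U|\le\Phi$. Every $r$-subset of $W$ containing a member of $\mathcal Z$ is in $\mathcal U$, so $|\mathcal Z|\le r\Phi/s$.

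Every $A\in\binom W{r-1}\setminus\mathcal Z$ lies in a member of $H\setminus\mathcal U$. Otherwise, for each $u\in W\setminus A$ we have $A+u\in G$ or $A+u\in\mathcal U$. As $A\notin\mathcal Z$, either case gives an edge meeting $W\setminus A$ exactly in $u$. These $s+1$ edges contradict narrowness.

Adding one $r$-set for each member of $\mathcal Z$ therefore turns $H\setminus\mathcal U$ into a covering. By \eqref{slack} and \eqref{basic},
\begin{equation}\label{HU}
|H\cap\mathcal U|\le|H|-D+|\mathcal Z|\le3r\Phi/s .
\end{equation}

\subsection{Improving the covering $H$}

Below, $A$ ranges over $\binom W{r-1}$ and $X$ over $\binom Wr$. Put $\mu(A)=|N(A)\setminus W|$. Then $\sum_A\mu(A)=e_1$, and $\mu(A)\le b(X)$ whenever $A\subset X$. Since $|N(A)|\le s$, each $A$ lies in at least $\mu(A)+1$ members of $H$. In particular, $H$ is a covering.

By \eqref{bd}, $b(X)\le d(X)$. So we can fix sets
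\[
T(X)\subseteq W\setminus(X\cup N(X))\quad\text{with}\quad|T(X)|=b(X).
\]
Let $S\subseteq W$ be nonempty. For $A$ disjoint from $S$, put $T_S(A)=\bigcup_{z\in S}T(A+z)$, so that $|T_S(A)|\ge\mu(A)$. Call $A$ \emph{$S$-good} if it is disjoint from $S$ and $A+z\in G$ for all $z\in S$. Let $\mathcal A_S$ be the family of $S$-good sets with $|T_S(A)|>\mu(A)$. Let $\alpha_S$ be the largest number of pairwise non-adjacent members of $\mathcal A_S$.

\begin{lemma}\label{repair}
For every nonempty $S\subseteq W$,
\[
2(e_1+e_2)\ge\sum_{A\ S\text{-good}}\bigl(|T_S(A)|+\mu(A)\bigr)-\alpha_S .
\]
\end{lemma}

\begin{proof}
Let $A$ be good, $z\in S$ and $t\in T(A+z)$. Every $r$-subset of $A+z+t$ containing $t$ belongs to $H$. In particular $A+t\in H$, so $t\notin S$. Delete all these sets $A+t$ from $H$. No deleted set meets $S$.

Any $(r-1)$-subset $A'\ne A$ of $A+t$ contains $t$, so $A'+z\in H$. Thus $A'$ is not good, and it lies in the undeleted set $A'+z$. It follows that each deleted set contains exactly one good set. So exactly $\sum_{A\text{ good}}|T_S(A)|$ sets are deleted, and a good $A$ lies in exactly $|T_S(A)|$ of them. Since $A$ lies in at least $\mu(A)+1$ members of $H$, only members of $\mathcal A_S$ can fail to lie in a remaining set.

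Take a maximal matching of adjacent pairs in $\mathcal A_S$. At most $\alpha_S$ members are unmatched. Add the union of each matched pair, and one $r$-set containing each unmatched member. The result is a covering, so
\[
D\le|H|-\sum_{A\text{ good}}|T_S(A)|+\tfrac12\bigl(|\mathcal A_S|+\alpha_S\bigr).
\]
Now use $|\mathcal A_S|\le\sum_{A\text{ good}}(|T_S(A)|-\mu(A))$ and \eqref{slack}.
\end{proof}

\subsection{The contradiction}

For $y\notin W$ let $\mathcal Z_y=\{A:A+y\in G\}$, so that $\sum_y|\mathcal Z_y|=e_1$.

\medskip\noindent
\textbf{Case 1: $|\mathcal Z_y|\le\frac12\binom m{r-1}$ for every $y\notin W$.}

Let $q_y(X)$ be the number of members of $\mathcal Z_y$ inside $X$. For each $X$, at most $b(X)$ vertices $y$ have $q_y(X)>0$. Also $\sum_{X,y}q_y(X)=(s+1)e_1$. Put $\Delta=r\Phi-(s+1)e_1$. Then
\[
\Delta\ge\sum_{X,y:\ q_y(X)>0}\bigl(r-q_y(X)\bigr)\ge\frac1{r-1}\sum_y\sum_Xq_y(X)\bigl(r-q_y(X)\bigr)\ge\frac{me_1}{2(r-1)},
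\]
where the last step is (J) applied to each $\mathcal Z_y$. Hence $r\Phi=\Delta+(s+1)e_1\le(2r-1)\Delta$, and so $\Delta\ge\Phi/2$.

We sum Lemma \ref{repair} over the $m$ singletons $S=\{z\}$. The sum of $|T_{\{z\}}(A)|+\mu(A)$ over all pairs $(A,z)$ with $z\in W\setminus A$ is
\[
r\Phi+(s+1)e_1=2(s+1)e_1+\Delta .
\]
The pairs that are not good have $A+z\in H$. A given $X=A+z$ accounts for at most $2rb(X)$ in this sum. By \eqref{basic} and \eqref{HU}, these pairs therefore contribute at most $4r^2|H\cap\mathcal U|\le12r^3\Phi/s$.

Next we bound $\alpha_{\{z\}}$. Let $A\in\mathcal A_{\{z\}}$. Since $b(A+z)>\mu(A)$, some edge $F\not\subseteq W$ has $F\cap W\subseteq A+z$ and $F\cap W\ne A$. As $|F\cap W|\le r-1$, this edge misses some $x\in A$. Thus $A-x+z\in\mathcal Z$. Distinct non-adjacent sets $A$ give distinct members of $\mathcal Z$, all containing $z$. Therefore
\[
\sum_z\alpha_{\{z\}}\le(r-1)|\mathcal Z|\le r^2\Phi/s .
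\]

Altogether,
\[
2m(e_1+e_2)\ge2(s+1)e_1+\frac\Phi2-(12r^3+r^2)\frac\Phi s .
\]
Since $m-(s+1)=r-1$ and $m\le1.01s$, the bounds \eqref{basic} give
\[
\frac\Phi2\le(2r^2+5r^3+12r^3+r^2)\frac\Phi s\le\frac{19r^3}s\,\Phi .
\]
This contradicts $s\ge100r^3$.

\medskip\noindent
\textbf{Case 2: $|\mathcal Z_y|>\frac12\binom m{r-1}$ for some $y\notin W$.}

Now $\Phi\ge|\mathcal U|\ge\frac{s+1}r|\mathcal Z_y|>\frac12\binom mr$. By \eqref{Dbound}, \eqref{slack} and \eqref{basic},
\begin{equation}\label{Hsmall}
|H|\le(2.2+1.01r)\Phi/s\le2.5\,r\Phi/s .
\end{equation}
Distinct non-adjacent $(r-1)$-sets have no common $(r-2)$-subset. So for every $S$,
\begin{equation}\label{alpha}
\alpha_S\le\frac1{r-1}\binom m{r-2}=\frac r{(s+1)(s+2)}\binom mr\le\frac{2r\Phi}{s^2}.
\end{equation}

For $t\in W$ let $\mathcal X_t=\{X:t\in T(X)\}$, so that $\sum_t|\mathcal X_t|=\Phi$. We claim that $|\mathcal X_t|\le\frac12\binom mr$. Otherwise, by double counting, more than half of all sets $A$ lie in a member of $\mathcal X_t$. Each such $A$ avoids $t$ and has $A+t\in H$. So the degree of $t$ in $G[W]$ is less than
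\[
\binom{m-1}{r-1}-\frac12\binom m{r-1}=\frac12\binom m{r-1}-\binom{m-1}{r-2}.
\]
This is less than the number of members of $\mathcal Z_y$ avoiding $t$. Thus $W-t+y$ spans more edges than $W$, contrary to the choice of $W$. This proves the claim.

We sum Lemma \ref{repair} with $S=\{z,z'\}$ over the $m(m-1)$ ordered pairs of distinct vertices of $W$. For distinct $z,z'\in W\setminus A$,
\[
|T_{\{z,z'\}}(A)|+\mu(A)\ge2\mu(A)+|T(A+z)\setminus T(A+z')| .
\]
The triples $(A,z,z')$ correspond to ordered pairs of adjacent $r$-sets. By (J) applied to each $\mathcal X_t$, the right side sums over all triples to at least $2s(s+1)e_1+m\Phi/2$.

At most $2rs|H|$ triples are not good, and each contributes at most $6r$ by \eqref{basic}. By \eqref{Hsmall}, they contribute at most $30r^3\Phi$ in total. By \eqref{alpha}, the terms $\alpha_S$ sum to at most $3r\Phi$. Hence
\[
2m(m-1)(e_1+e_2)\ge2s(s+1)e_1+\frac{m\Phi}2-(30r^3+3r)\Phi .
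\]
Since $m(m-1)-s(s+1)=(r-1)(2s+r)\le2rs$, the bounds \eqref{basic} give
\[
\frac{m\Phi}2\le(4r^2+5r^3+30r^3+3r)\Phi\le38r^3\Phi .
\]
This contradicts $m>100r^3$.

\medskip
Both cases are impossible, so $\Phi=0$ and every edge of $G$ lies in $W$. This completes the proof of Theorem \ref{thmFP}, and hence of Theorem \ref{thmEM}. \qed

\end{document}
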